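\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper, textwidth=15.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
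\newcommand{\mP}{\mathcal{P}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\iCat}{\infty\mathrm{Cat}}
\newcommand{\iGrp}{\infty\mathrm{Grp}}
\newcommand{\CatSp}{\mathrm{CatSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Face}{\mathrm{Face}}
\newcommand{\Form}{\mathrm{Form}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}[1]{\langle #1\rangle}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\cell}{cell}

\begin{document}

\title{The structure of categorical spectra away from a prime}
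\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify categorical spectra after inverting an arbitrary prime $p$. Such a categorical spectrum is the same as a rational categorical spectrum together with a compatible diagram of ordinary spectra, indexed by a lattice of faces. Rational categorical spectra are in turn algebraic: they are modeled by strict higher categories in modules over the nonnegative rational numbers. This is a case of a strict Dold--Kan theorem for the derived category of a rig, and we determine exactly the commutative rigs for which that theorem holds.

As applications we compute the categorical homology of every $(\infty,\infty)$-category with coefficients in $\bN[1/p]$, $\bQ_{\geq0}$ or $\bR_{\geq0}$ from its cellular chains, and we prove a homological Whitehead theorem and a nilpotence theorem. The Dold--Kan and Whitehead theorems fail integrally.
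\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{Motivation}

Classical stable homotopy theory rests on two kinds of theorems. Those of the first kind say what spectra do: they stabilize spaces and represent homology theories. Those of the second kind say what spectra are. Modules over an Eilenberg--MacLane spectrum are chain complexes, so ordinary homology can be read off from cells. Rational spectra are chain complexes as well, and a general spectrum is glued from rational and torsion information.

For $(\infty,\infty)$-categories, theorems of the first kind are now available. Categorical spectra carry a smash product \cite{Masuda,Heine}, and Heine \cite{Heine} proves that they represent categorical homology theories, with the aim of bringing the computational methods of topology to higher categories. This leaves two questions. What is a categorical spectrum, in terms of objects that we already understand? And what is the categorical homology of a given higher category?

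At first sight neither question can have an answer. Every symmetric monoidal $(\infty,\infty)$-category is a categorical spectrum, and the $\bN$-homology of a finite complex can encode an unsolvable word problem (Remark~\ref{word}). We show that both questions have complete answers as soon as one prime is inverted, no matter which. The directed phenomena survive this localization. For example, the reduced rational homology of the walking arrow is the ordered set $(\bQ_{\geq0},\leq)$, whose classifying spectrum is zero.

\subsubsection*{Faces of categorical spectra}

A face of a categorical spectrum is a collection of cells that contains zero, and that contains a sum or composite of two cells exactly when it contains both. The name comes from convex cones. Every cell lies in a smallest face, its support. A face $F$ is again a categorical spectrum, so it has a classifying spectrum $|F|$, obtained by inverting all cells.

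Our basic observation is that, once a prime is inverted, a cell with given boundary is determined by its support $F$ and its image in $|F|$. More precisely, the cells with that boundary and support form a union of components of an iterated path space of $|F|$ (Theorem~\ref{embsp}). All of the homotopy theory in such a categorical spectrum is therefore classical. What is directed is the choice of components, and we show that this choice can be read off rationally.

The reason is a cancellation property. Suppose that two cells become equivalent after adding a third cell $h$ that occurs in both. We cut the two cells into small pieces and exchange one piece at a time. Each exchange needs only a small amount of $h$, and the remaining pieces supply it.

\subsubsection*{Strict models}

This argument needs less than an invertible prime. It needs only that $1$ can be cut into small pieces in the coefficient rig, and we call such rigs diffuse. Rings are diffuse, while $\bN$ is not. Over a diffuse rig, attaching a cell to a strict linear higher category creates no higher coherences. This gives strict models for derived categories of rigs and an explicit formula for categorical homology.

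\section{Main results}

Fix a prime $p$. A categorical spectrum is \emph{$p$-perfect} if multiplication by $p$ on it is an equivalence, and \emph{rational} if this holds for all primes. We write $X_\bQ$ for the rationalization of $X$. The faces of $X$ and $X_\bQ$ correspond bijectively. For a face $F$ and $n\in\bZ$ let $F_{\leq n}$ be the face generated by the $n$-cells of $F$.

\begin{theorem}[Theorem~\ref{class}]\label{A}
The assignment $X\mapsto(X_\bQ,\ F\mapsto|F|)$ is an equivalence from $p$-perfect categorical spectra to the category of the following data: a rational categorical spectrum $Y$, a functor $E$ from the poset of faces of $Y$ to $\Sp[1/p]$, and a natural equivalence $E(F)\otimes\bQ\simeq|F|$, such that
\begin{enumerate}
\item $E$ sends directed unions to colimits;
\item the cofiber of $E(F_{\leq n})\to E(F)$ is $(n+1)$-connective for every face $F$ and $n\in\bZ$.
\end{enumerate}
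\end{theorem}

By categorical Brown representability \cite[\S6.5]{Heine}, this classifies the categorical homology theories with $p$-perfect coefficients. The next theorem describes the rational part of the data.

A rig $R$ is \emph{diffuse} if $1=r+s$ for commuting elements $r,s$, each of which is a summand of an integer multiple of the other. Let $\Str_R$ be the ordinary category of strict $R$-linear spectra: sequences of strict $\infty$-categories $A^m$ in $R$-modules with isomorphisms $A^m\cong\Omega A^{m+1}$. Univalent completion gives a functor from $\Str_R$ to the derived category $\mD_R$ of modules over the categorical Eilenberg--MacLane spectrum $H(R)$.

\begin{theorem}[Theorems~\ref{DK} and~\ref{converse}, Corollary~\ref{ratstr}]\label{B}
If $R$ is diffuse, then $\Str_R$ carries a combinatorial model structure whose underlying category is identified with $\mD_R$ by completion. In particular, $\Str_{\bQ_{\geq0}}$ is a model for rational categorical spectra.

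If $R$ is commutative and not diffuse, then $\Str_R\to\mD_R$ is not essentially surjective.
\end{theorem}

For a ring, $\Str_R$ is the category of chain complexes \cite{BH}. So Theorem~\ref{B} extends the classical description of modules over an Eilenberg--MacLane spectrum.

Every $(\infty,\infty)$-category can be built by attaching directed and invertible cells, which we call generators. Let $\Lambda\neq\bZ$ be a subring of $\bR$, and let $R=\Lambda\cap\bR_{\geq0}$.

\begin{theorem}[Theorem~\ref{formula}]\label{C}
Let $X$ be a based $(\infty,\infty)$-category with a cell structure, and let $C_*$ be its reduced cellular chain complex with coefficients in $\Lambda$. Then $H(X;R)$ is the completion of the following strict $\infty$-category. Its objects are the nonnegative $0$-chains. Its $n$-cells $a\to b$ are the chains $v\in C_n$ such that
\begin{enumerate}
\item $\partial v$ is the chain of $b$ minus the chain of $a$;
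\item every directed generator has nonnegative coefficient in $v$;
\item $v$ is admissible from $a$ to $b$.
\end{enumerate}
\end{theorem}

Admissibility is a combinatorial condition (Definition~\ref{admdef}). It asks that the generators in $v$ can be ordered so that the source of each is available from $a$ and the preceding ones, and dually for $b$. It is automatic for orientals and cubes. We also determine when two cells become equivalent in the completion, and all homotopy groups of the spaces of cells (Corollary~\ref{groups}). Together with Theorem~\ref{A}, this describes $\Sigma^\infty X[1/p]$ for every $X$ (Corollary~\ref{stablehtpy}).

Theorem~\ref{A} also yields detection theorems. Let $\bB$ be the Boolean rig.

\begin{corollary}[Corollaries~\ref{white}, \ref{bool} and~\ref{nil}]\emph{}
\begin{enumerate}
\item A map of bounded below $p$-perfect categorical spectra is an equivalence if it becomes one after smashing with $H(\bN)$.
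\item A $p$-perfect categorical spectrum $X$ is an ordinary spectrum if and only if $H(\bB)\wedge X=0$.
\item Boolean homology and complex cobordism of the classifying spectrum jointly detect nilpotence in $p$-perfect categorical rig spectra.
\end{enumerate}
\end{corollary}

We do not classify categorical spectra integrally, and the classifications for different primes cannot be glued to do so. There is a nonzero connective categorical spectrum that is killed by $H(\bN)$ and by inverting any prime (Example~\ref{invisible}).

\subsubsection*{Relation to other work}

Categorical spectra are studied by Stefanich \cite{Stefanich}, Masuda \cite{Masuda} and Heine \cite{Heine}. The last paper defines categorical homology and $\mD_R$, and computes the homology of spheres and of the walking arrow. In \cite{HeineHom} Heine identifies connective $H(\bN)$-modules with strictly commutative monoids in weak $\infty$-categories, and studies the homology of globes by a Dold--Thom theorem. Theorem~\ref{B} decides when composition can be made strict as well. A different Dold--Kan theorem \cite{HeineAdj}, outlined by Lurie \cite{LurieCob}, describes categorical spectra with adjoints by complexes of symmetric monoidal $(\infty,1)$-categories. We make no assumption about adjoints.

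Ramzi and Yakerson \cite{RY} introduced $p$-perfect $\bE_\infty$-spaces and showed that in many cases they almost embed into their group completions. This is the precedent for our embedding theorem in categorical dimension zero, and Lemma~\ref{monoid} is a variant of their analysis. For discrete commutative semigroups, embeddings into unions of groups go back to Hewitt and Zuckerman \cite{HZ}. Reusing a catalyst across many copies is a familiar argument in resource theory \cite{Fritz}.

Free strictly commutative monoidal $1$-categories describe executions of Petri nets \cite{MM}. For $n=1$ and directed generators, the conditions of Theorem~\ref{C} are the reachability criterion of Fraca and Haddad for continuous Petri nets \cite{FH}, and our construction of cells extends theirs. Describing cells by chains is due to Steiner \cite{Steiner}. Cell structures with directed and invertible cells appear in work of Gepner and Heine \cite{GHe}, and related model structures in work of Henry and Loubaton \cite{HL}.

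\subsubsection*{Notation and terminology}

As in \cite{Heine}, an $n$-category is a weak $(\infty,n)$-category for $0\leq n\leq\infty$, and a category is a $1$-category. We write
\begin{itemize}
\item $\iGrp$, $\iCat$, $\Sp$, $\CatSp$ for spaces, $\infty$-categories, spectra and categorical spectra;
\item $\tau_0:\iCat\to\iGrp$ for the classifying space functor;
\item $\CMon(\mC)$ for the $\bE_\infty$-monoids in $\mC$, always written additively;
\item $\bF$ for the free $\bE_\infty$-space on a point, and $\bQ_+$ for the rig $\bQ_{\geq0}$;
\item $x\leq y$ if $x$ is a summand of $y$ in a given commutative monoid or rig;
\item $\bD^n$ for the walking $n$-cell and $\partial\bD^n$ for its boundary, with $\partial\bD^0=\emptyset$;
\item $\bJ^n$, for $n\geq1$, for the strict $n$-category obtained from $\bD^n$ by inverting the top cell.
\end{itemize}
An embedding of spaces is an inclusion of components.

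\section{Preliminaries on higher categories}

This section collects the results that we use. To compare strict and weak higher categories, we place both among the flagged $\infty$-categories.

\subsection{Flagged $\infty$-categories}

\begin{definition}
Let $\Theta$ be Joyal's category of globular sums of disks. A \emph{flagged $\infty$-category} is a presheaf of spaces on $\Theta$ that sends globular sums to limits. We write $\Seg$ for the category of these. The set-valued ones are the \emph{strict} $\infty$-categories.
\end{definition}

\begin{notation}
For $C\in\Seg$ let $C_n=C(\bD^n)$ be the space of $n$-cells. For a \emph{boundary} $\beta:\partial\bD^n\to C$ let $C(\beta)$ be the fiber of
\[\partial:C_n\to\Map(\partial\bD^n,C)\]
over $\beta$. The target is a finite limit of spaces $C_k$ with $k<n$. So $C$ is strict if and only if all $C(\beta)$ are discrete.

We write $s_k,t_k$ for $k$-dimensional source and target, and $\Mor(u,v)\in\Seg$ for the morphism object between parallel cells. The skeleton $\sk_nC$ has the cells of $C$ up to dimension $n$ and only identities above. It is the restriction of $C$ along the endofunctor of $\Theta$ that collapses the cells of dimension greater than $n$.
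\end{notation}

For (1) of the next theorem see \cite{Haugseng,CH}, and for (2) see \cite{Rezk,GH,AF}. These sources treat finite dimensions. The general case follows by passing to the filtered colimit of skeleta.

\begin{theorem}\label{recall}\emph{}
\begin{enumerate}
\item The free flagged $\infty$-category on a globular set $S$ is the free strict $\infty$-category $S^*$.
\item $\iCat$ is the localization of $\Seg$ at the maps $\bJ^n\to\bD^{n-1}$. The \emph{completion} functor $C\mapsto\widehat C$ preserves finite products. The map $C_0\to\widehat C_0$ is surjective on components, and $\Mor_{\widehat C}(x,y)$ is the completion of $\Mor_C(x,y)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{complete}
By induction, the maps $C(\beta)\to\widehat C(\beta)$ and $\Map(\partial\bD^n,C)\to\Map(\partial\bD^n,\widehat C)$ are surjective on components. If $C=\sk_nC$ and $\beta:\partial\bD^n\to C$, then $C(\beta)\simeq\widehat C(\beta)$.
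\end{remark}

\begin{lemma}\label{lift}
Let $f:C\to D$ be a map in $\Seg$ such that every lifting problem against $\partial\bD^n\to\bD^n$ or $\partial\bD^n\to\bJ^n$ has a solution. Then $\widehat f$ is an equivalence.
\end{lemma}

\begin{proof}
A functor of $\infty$-categories is an equivalence if it and all its iterated morphism functors are bijective on equivalence classes of objects \cite[\S3.2]{Heine}. The hypothesis passes to morphism objects, so it suffices to check this for $\widehat f$. Surjectivity is clear.

If $f(x)$ and $f(y)$ are equivalent in $\widehat D$, they are so in the completion of some $\sk_kD$. We show that $x\simeq y$ in $\widehat C$ by induction on $k$, for all $f$ at once. For $k=0$, a path from $f(x)$ to $f(y)$ gives a lifting problem against $\partial\bD^1\to\bJ^1$, and we solve it. For $k>0$, lift a pair of mutually inverse cells to $u:x\to y$ and $v:y\to x$. The induction hypothesis, applied to morphism objects, gives $vu\simeq\id$ and $uv\simeq\id$ in $\widehat C$.
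\end{proof}

\subsection{Categorical spectra}

By \cite[\S5.2]{Heine}, a categorical spectrum $X$ is a sequence of objects $X^m\in\CMon(\iCat)$ with equivalences $X^m\simeq\Omega X^{m+1}$, where $\Omega=\Mor(0,0)$. The functor $X\mapsto X^m$ has the left adjoint $\Sigma^{-m}B^\infty$. A prespectrum $(C^m\to\Omega C^{m+1})$ has the spectrification $\colim_m\Sigma^{-m}B^\infty C^m$, whose terms are $\colim_j\Omega^jC^{m+j}$. Colimits are spectrifications of termwise colimits \cite[\S6.1]{Heine}. This description only uses that $\Omega$ preserves limits and filtered colimits. So it also applies to flagged $\infty$-categories and to modules.

\begin{notation}
Let $|-|:\CatSp\to\Sp$ be left adjoint to the inclusion. For $C\in\CMon(\Seg)$ put $|C|=|B^\infty\widehat C|$. Then $C\to\Omega^\infty|C|$ is the universal map to a grouplike $\bE_\infty$-space.

For $n\in\bZ$, an \emph{$n$-cell} of $X\in\CatSp$ is an $(n+m)$-cell of some $X^m$, and an \emph{$n$-boundary} is a map $\beta:\partial\bD^{n+m}\to X^m$. The bonding maps allow us to increase $m$ freely, and $X(\beta):=X^m(\beta)$ does not depend on $m$. For an ordinary spectrum $E$, a boundary is a map from a topological sphere to $\Omega^{\infty-m}E$, and $E(\beta)$ is its space of extensions to the disk.
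\end{notation}

\begin{notation}
A presentable preadditive category is tensored over $\CMon(\iGrp)$ by
\[\Map(M\otimes X,Y)\simeq\Map_{\CMon(\iGrp)}(M,\Map(X,Y)),\]
and colimit preserving functors commute with $M\otimes-$ \cite{GGN}. In $\CatSp$ we have $M\otimes X\simeq B^\infty M\wedge X$. For $K\in\Seg$ let $\bF[K]\in\CMon(\Seg)$ be the free object, and put $M[K]=M\otimes\bF[K]$. Then $|M[K]|\simeq M^\gp\otimes\Sigma^\infty_+\tau_0\widehat K$.

For a rig $R$ let $\Mod_R(\mC)$ be the category of product preserving $\mC$-valued presheaves on the finitely generated free left $R$-modules. For presentable $\mC$ this is the category of $R$-modules in $\CMon(\mC)$, by \cite[Theorem 4.8.4.6]{HA}. So the forgetful functor to $\CMon(\mC)$ preserves colimits. The derived category of \cite[\S5.4]{Heine} is $\mD_R=\Mod_R(\CatSp)$. The homology $H(X;R)=\Omega^\infty(H(R)\wedge X)$ is the free object of $\Mod_R(\iCat)$ on the based $\infty$-category $X$.
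\end{notation}

\subsection{Localization of $\bE_\infty$-spaces}

For $M\in\CMon(\iGrp)$ and $x\in M$ let $M[-x]$ be the universal $\bE_\infty$-space under $M$ in which $x$ is invertible. The next statement is a case of \cite[Appendix C]{BNT}.

\begin{proposition}\label{telescope}
Suppose that the cyclic permutation of $x+x+x$ is trivial in $\pi_1(M,3x)$. For every space $P$ with an action of $M$, the base change $P\otimes_MM[-x]$ is the colimit of $P\xrightarrow{+x}P\xrightarrow{+x}\cdots$.
\end{proposition}

\begin{notation}\label{LM}
Suppose that all fundamental groups of $M$ are abelian. A $3$-cycle is a commutator in the symmetric group, so Proposition~\ref{telescope} applies to every $x$. Hence $L_MP:=P\otimes_MM^\gp$ is a filtered colimit of such telescopes, and $L_M$ preserves finite limits. If $M\to M'$ is a map of $\bE_\infty$-spaces and every element of $\pi_0M'$ is a summand of an element of the image, then $L_MM'\simeq(M')^\gp$.
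\end{notation}

\section{Faces}

In this section we define faces and show that they are compatible with colimits. Nothing is inverted yet.

\subsection{Faces and supports}

\begin{notation}
Let $C\in\CMon(\Seg)$. We identify a cell with its identities, and read equations between cells in the commutative monoid $\cell(C)=\colim_n\pi_0C_n$.

A point $(h,e)\in C_n\times_{C_k}C_n$ with $k<n$ has a middle $k$-cell $y$ and a composite $d=h\circ_ke$. We call $d$ a \emph{composite along $y$}, and $h,e$ \emph{factors} of $d$. Sources and targets of a cell are among its factors. We write $h\sqsubseteq d$ if $h$ is reached from $d$ by repeatedly passing to summands and factors. Since addition is a functor, there are equivalences
\begin{equation}\label{inter}
x+(h\circ_ke)\simeq(x+h)\circ_k(s_kx+e)\simeq(t_kx+h)\circ_k(x+e),
\end{equation}
natural in $x$. In particular $h\sqsubseteq d$ implies $x+h\sqsubseteq x+d$.
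\end{notation}

\begin{definition}
A \emph{face} of $C\in\CMon(\Seg)$ is a submonoid of $\cell(C)$ that contains a sum or composite of two cells if and only if it contains both. We identify a face with the subobject of $C$ that it spans. A \emph{face} of $X\in\CatSp$ is a sequence of faces $F^m\subset X^m$ with $F^m=\Omega F^{m+1}$. We write $\Face(-)$ for the poset of faces.

Faces are closed under intersections, directed unions and preimages. The \emph{support} $\supp c$ of a cell $c$ is the smallest face containing it. We write $C(\beta)_F\subset C(\beta)$ for the subspace of cells with support $F$.
\end{definition}

\begin{construction}
We define a strict $\infty$-category $\mT$ in $\bB$-modules. A cell is a sequence $(\epsilon_k^-,\epsilon_k^+)_{k\geq0}$ of pairs in $\bB$, in which both entries of index $k$ are at most both entries of index $k+1$. It is an $n$-cell if all entries of index at least $n$ agree. The maps $s_k$ and $t_k$ replace all entries of index at least $k$ by $\epsilon_k^-$ and $\epsilon_k^+$, respectively. Sums are entrywise, and $\circ_k$ adds the entries of index greater than $k$.

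All invertible cells of $\mT$ are identities, so $\mT\in\CMon(\iCat)$. As $\Omega\mT\cong\mT$, we obtain a categorical spectrum, also denoted by $\mT$.

The kernel of a map $C\to\mT$ is a face. Conversely, a face $F$ is the kernel of exactly one map: the entry $\epsilon_k^-$ of the image of $c$ vanishes if and only if $s_kc\in F$, and likewise for $\epsilon_k^+$ and $t_kc$. Hence $\Face(C)\simeq\Map(C,\mT)$, and the same holds for categorical spectra.
\end{construction}

\subsection{Faces of colimits}

\begin{proposition}\label{ker}\emph{}
\begin{enumerate}
\item The functor $\Ker:\CMon(\Seg)_{/\mT}\to\CMon(\Seg)$ preserves colimits and commutes with $\bF[-]$ and with completion.
\item The functor $\Ker:\CatSp_{/\mT}\to\CatSp$ preserves colimits and commutes with $\Sigma^{-m}B^\infty$.
\item The functor $\sk_n$ preserves colimits in $\Seg$ and in $\CMon(\Seg)$, and commutes with $M[-]$.
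\item Let $R$ be an $\bE_\infty$-space with contractible zero component, such that $\pi_0R$ is $\bB$ or the nonnegative part of a subring of $\bR$. For $X\in\CatSp$, preimage along $1:X\to R\otimes X$ is a bijection $\Face(R\otimes X)\to\Face(X)$ with inverse $F\mapsto R\otimes F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Put $\mP=\Fun(\Theta^\op,\CMon(\iGrp))$. On $\mP_{/\mT}$ the kernel is formed pointwise. It preserves sifted colimits, since colimits of spaces are universal. A sum in $\mT$ vanishes only if both terms do. So the kernel also preserves finite sums, hence all colimits, and it commutes with the pointwise free functor. The categories $\CMon(\Seg)$ and $\CMon(\iCat)$ are localizations of $\mP$, and the kernel preserves their local objects. It remains to check that it sends generating local equivalences over $\mT$ to local equivalences. We may do this before applying the free functor.

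Let $\theta=S^*\in\Theta$ map to $\mT$. The Segal map is $\colim_{\bD^k\to S}\bD^k\to\theta$, with the colimit formed in presheaves. For a globular set $U$ over $S$, let $U_0\subset U$ consist of the elements that map to zero. A composite maps to zero exactly if its factors do, so $\Ker(U^*)=(U_0)^*$. Moreover $S_0=\colim_{\bD^k\to S}(\bD^k)_0$ in globular spaces. By Theorem~\ref{recall}(1), the kernel of the Segal map is a local equivalence. The kernel of $\bJ^n\to\bD^{n-1}$ is this map itself if the top cell of $\bD^{n-1}$ maps to zero, and an isomorphism otherwise.

(2): The kernel commutes with $\Omega$ and filtered colimits, hence with spectrification. So it preserves colimits by (1). A categorical spectrum $X$ is connective if and only if $X^m$ has a connected space of objects for all $m\geq1$. This passes to faces, which gives the second claim.

(3): Use the argument of (1), with $U_0$ the $n$-skeleton of $U$. On $\mP$, the functor $\sk_n$ is a restriction and so commutes with all pointwise constructions.

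(4): A face of $R\otimes X$ is an additive map from $\pi_0R$ to the idempotent monoid $\Map(X,\mT)$. Such a map is constant on the nonzero elements, with arbitrary value. This gives the bijection. By (1) and (2), it suffices to check $R\otimes\Ker\simeq\Ker(R\otimes-)$ pointwise, for $\bE_\infty$-spaces over $\mT(\theta)$. Both sides preserve colimits. On $\bF$ both are $R$ if the generator maps to zero, and both are zero otherwise.
\end{proof}

\begin{lemma}\label{attach}
Let $K$ be $\bD^n$ or $\bJ^n$, and let $C=C'\amalg_{M[\partial\bD^n]}M[K]$ be a pushout in $\CMon(\Seg)$. Let $F$ be a face of $C$ with preimage $F'\subset C'$. Let $M'\subset M$ consist of the points whose associated $n$-cell lies in $F$. Then
\[F\simeq F'\amalg_{M'[\partial\bD^n]}M'[K].\]
\end{lemma}

\begin{proof}
By Proposition~\ref{ker} it suffices to see that $\Ker M[\partial\bD^n]\to\Ker M[K]$ is the cobase change of $M'[\partial\bD^n]\to M'[K]$. The $\bE_\infty$-space $M'$ is the kernel of $M\to\Map(K,\mT)$. So all four objects are colimit preserving functors of $M\in\CMon(\iGrp)_{/\Map(K,\mT)}$, and we may assume $M=\bF$. If the top cell of $K$ maps to zero, then all of $K$ does and $M'=M$. Otherwise $M'=0$ and $\Ker\partial\bD^n=\Ker K$.
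\end{proof}

\section{Diffuse categorical spectra}

In this section we prove that the cells of a diffuse categorical spectrum embed into the classifying spectra of their supports (Theorem~\ref{embsp}). The main step is the cancellation property of Proposition~\ref{cancel}.

\subsection{Diffuse rigs and monoids}

\begin{definition}
A rig is \emph{diffuse} if it has commuting elements $r,s$ with
\[r+s=1,\qquad r\leq ks,\qquad s\leq kr\]
for some integer $k\geq1$. An object $X$ of a preadditive category is \emph{diffuse} if the rig $\pi_0\Map(X,X)$ is.
\end{definition}

\begin{example}
Rings are diffuse, and so is every rig in which a prime $p$ is invertible: take $r=1/p$. So spectra, $p$-perfect objects and modules over diffuse rigs are diffuse. Product preserving functors between preadditive categories preserve diffuse objects.

Faces of diffuse objects are diffuse. Indeed, $r$, $s$ and the witnesses of the two inequalities are summands of multiples of the identity, so they restrict to every face.
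\end{example}

\begin{lemma}\label{pieces}
Let $R$ be a diffuse rig and $N\geq1$.
\begin{enumerate}
\item There is a finite decomposition $1=\sum_jr_j$ with $Nr_j\leq\sum_{l\neq j}r_l$ for all $j$. We call it \emph{$N$-fine}.
\item There are $a\in R$ and $N'\geq1$ with $Na\leq1\leq N'a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=kN$ and expand $(r+s)^{2q}$ into words. A word $\mu$ contains some letter at least $q$ times. Changing one of these letters gives at least $q$ other words, with a common value $\mu'$ satisfying $\mu\leq k\mu'$. So $N\mu\leq q\mu'$, which proves (1). For (2) take $a=r^{2q}$ and use $1\leq(k+1)r$.
\end{proof}

\begin{lemma}\label{monoid}
Let $M\in\CMon(\iGrp)$ be diffuse and $x\in M$.
\begin{enumerate}
\item The group $\pi_1(M,x)$ is abelian.
\item The map $M\to M[-x]$ is an equivalence on the components of $x$.
\item If $y$ is a summand of a multiple of $x$, translation by $y$ is an equivalence from the component of $x$ to that of $x+y$.
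\end{enumerate}
\end{lemma}

\begin{proof}
(1): Take a $1$-fine decomposition of $\id_M$. Addition induces a surjective homomorphism $\prod_j\pi_1(M,r_jx)\to\pi_1(M,x)$, so it suffices to show that each factor has abelian image. Put $a=r_j$ and write $\sum_{l\neq j}r_l=a+t$. Up to a change of base point, the $j$-th factor maps by
\[\xi\mapsto\xi+0+0\in\pi_1(M,ax+ax+tx).\]
The symmetry of the first two summands conjugates this homomorphism into $\xi\mapsto0+\xi+0$. That symmetry is the value at $x$ of a self-homotopy of $a+a+t\simeq\id_M$, so it is central. Thus the two homomorphisms are equal. Their images commute, so the common image is abelian.

(2): Fix $i\geq1$ and put $G=\pi_i(M[-x],0)$. If $y$ is a summand of a multiple of $x$, translation by $-y$ gives a homomorphism $\lambda_y:\pi_i(M,y)\to G$. These are compatible with translations. By (1) and Proposition~\ref{telescope}, $G=\colim_N\pi_i(M,Nx)$. We show that $\lambda_x$ is bijective.

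If $\lambda_x\xi=0$, then translation by some $Nx$ kills $\xi$. Take an $N$-fine decomposition. Then $r_j\xi$ is killed by translation by $Nr_jx$, hence by translation by $\sum_{l\neq j}r_lx$. The sum over $j$ of the latter translates is $(\sum_jr_j)\xi$. So $\xi=0$.

Let $\gamma=\lambda_{Nx}\xi$, and again take an $N$-fine decomposition. Since $r_jx\leq x$, each $r_j$ extends to $M[-x]$, and $\gamma=\sum_jr_j\gamma$. The element $r_j\gamma=\lambda_{Nr_jx}(r_j\xi)$ lies in the image of $\lambda_x$, because $Nr_jx\leq x$.

(3) follows from (2), as $M[-x]=M[-(x+y)]$.
\end{proof}

\subsection{Cancellation}

In this subsection $C\in\CMon(\Seg)$ is diffuse.

\begin{lemma}\label{comp}
If $d$ is a composite of $h$ and $e$ along $y$, then $d+y=h+e$.
\end{lemma}

\begin{proof}
The points $(h,e)+(y,y)$ and $(h,y)+(y,e)$ of $C_n\times_{C_k}C_n$ have composites $d+y$ and $h+e$. After applying the symmetry $y+e\simeq e+y$, both have the entries $h+y$ and $e+y$. They then differ only in the path that glues these entries, so by an element of $\pi_1(C_k,y+y)$. By Lemma~\ref{monoid}(3) this element is $0+\xi$ for some $\xi\in\pi_1(C_k,y)$. It lifts to the loop $0+\id_\xi\in\pi_1(C_n,h+y)$. So the two points lie in the same component.
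\end{proof}

\begin{corollary}\label{support}
For every cell $c$ we have $\supp c=\{h\mid h\sqsubseteq Nc\text{ for some }N\geq1\}$.
\end{corollary}

\begin{proof}
The right hand side is closed under sums, summands and factors. By Lemma~\ref{comp} it is closed under composites.
\end{proof}

\begin{proposition}\label{cancel}
Assume $C=\sk_nC$. Let $\beta:\partial\bD^n\to C$ and let $h$ be an $n$-cell. The translation
\[+h:C(\beta)\to C(\beta+\partial h)\]
restricts to an embedding on the subspace of those $c$ with $h\in\supp c$.
\end{proposition}

\begin{proof}
\emph{Step 1: homotopy groups.} Fix $i\geq1$, and put $\pi(x)=\pi_i(C(\partial x),x)$ for an $n$-cell $x$. Call a cell $z$ \emph{inert at $x$} if the translation $\pi(x)\to\pi(x+z)$ is bijective. By Lemma~\ref{monoid}(3), applied to $C_n$ and $\Map(\partial\bD^n,C)$, every summand of $x$ is inert at $x$.

Let $f:y_0\to y$ and $g:y\to y_1$ be $(k+1)$-cells with $k<n$, and put $w=g\circ_kf$. We claim:
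\begin{equation}\label{claim}
\text{if $w$ is a summand of $x$, then $y$ is inert at $x$.}
\end{equation}
For any $n$-cell $x$ put $u=s_kx$ and $v=t_kx$. Composition with $u+f$ and $v+g$ is a functor
\[\Mor(u+y,v+y)\to\Mor(u+y_0,v+y_1).\]
By \eqref{inter}, it turns the translation of $\Mor(u,v)$ by $y$ into the translation by $w$. It therefore induces a map $\kappa_x$ such that the composite
\[\pi(x)\xrightarrow{+y}\pi(x+y)\xrightarrow{\kappa_x}\pi(x+w)\]
is translation by $w$. Since $y+(-)$ is a functor, the square
\[
\begin{tikzcd}
\pi(x+y)\ar{r}{\kappa_x}\ar{d}[swap]{y+}&\pi(x+w)\ar{d}{y+}\\
\pi(y+x+y)\ar{r}{\kappa_{y+x}}&\pi(y+x+w)
\end{tikzcd}
\]
commutes. Now let $w$ be a summand of $x$. Both $y$ and $w$ are inert at $y+x$, so $\kappa_{y+x}$ is bijective. The left vertical map is bijective too. Hence $\kappa_x$ is injective. As $w$ is inert at $x$, this proves \eqref{claim}.

Fix $c$, and let $S$ be the set of $n$-cells that are inert at $c+x$ for every $x$. It contains $c$ and is closed under sums. It is closed under summands, by two-out-of-six for the successive translations by $z$, $z'$, $z$ when $z+z'\in S$. If a cell $w$ as above lies in $S$, then $w+y\in S$ by \eqref{claim}, so $y\in S$. In particular $S$ is closed under sources and targets.

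Let $d\in S$ be a composite of $e$ and $e'$ along a $k$-cell $y$. Then $s_{k+1}d\in S$ is a composite along $y$, so $y\in S$. Thus $e+e'=d+y\in S$ by Lemma~\ref{comp}. So $S$ is closed under factors, and $\supp c\subset S$ by Corollary~\ref{support}. In particular $h$ is inert at $c$ if $h\in\supp c$.

\emph{Step 2: components.} For $c,c'\in C(\beta)$ let $U(c,c')$ be the set of $n$-cells $x$ such that $c+x$ and $c'+x$ lie in the same component of $C(\beta+\partial x)$. This set is upward closed for $\sqsubseteq$. For sums this is clear. For composites it follows from \eqref{inter}, since the $k$-dimensional sources and targets of cells in $C(\beta)$ depend only on $\beta$ when $k<n$.

Assume that $h$ lies in $U(c,c')$, $\supp c$ and $\supp{c'}$. Choose $N$ with $h\sqsubseteq Nc$ and $h\sqsubseteq Nc'$, and choose $a,N'$ as in Lemma~\ref{pieces}(2). Then $h'=ah$ satisfies
\[h'\sqsubseteq c,\qquad h'\sqsubseteq c',\qquad N'h'\in U(c,c').\]
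Take an $N'$-fine decomposition $\id_C=r_1+\dots+r_q$, and put
\[c_j=r_1c'+\dots+r_jc'+r_{j+1}c+\dots+r_qc\ \in\ C(r_1\beta+\dots+r_q\beta).\]
The cells $c_{j-1}$ and $c_j$ arise from $r_jc$ and $r_jc'$ by adding $x_j=\sum_{l<j}r_lc'+\sum_{l>j}r_lc$ and applying the same reordering of summands. We have
\[r_j(N'h')\in U(r_jc,r_jc')\qquad\text{and}\qquad r_j(N'h')\sqsubseteq\sum_{l\neq j}r_lh'\sqsubseteq x_j.\]
So $c_{j-1}$ and $c_j$ lie in the same component. Hence so do $c_0$ and $c_q$. These are the images of $c$ and $c'$ under the equivalence $\sum_jr_j$.
\end{proof}

\subsection{Group completion}

\begin{proposition}\label{gp}
Let $C=\sk_nC\in\CMon(\Seg)$ be diffuse. Then $G(\theta)=C(\theta)^\gp$ is a flagged $\infty$-category with $\widehat G\simeq\Omega^\infty|C|$. The functor $L_{C_n}$ turns
\[
\begin{tikzcd}
C_n\ar{r}\ar{d}&\Omega^\infty|C|\ar{d}\\
\Map(\partial\bD^n,C)\ar{r}&\Map(\partial\bD^n,\Omega^\infty|C|)
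\end{tikzcd}
\]
into a pullback square with left column $G_n\to\Map(\partial\bD^n,G)$.
\end{proposition}

\begin{proof}
Every disk in a globular sum $\theta$ is a retract of $\theta$, by induction on the number of summands. So in the finite limit diagram that expresses $C(\theta)$ by spaces of cells, all maps $C(\theta)\to C_k$ are surjective on components. Applying $L_{C(\theta)}$ gives the Segal condition for $G$, by Notation~\ref{LM}. In the same way $L_{C_n}\Map(\partial\bD^n,C)\simeq\Map(\partial\bD^n,G)$.

The completion $\widehat G$ is a grouplike object of $\CMon(\iCat)$. All $1$-cells of such an object are invertible, by \cite[Proposition 8.14]{GGN} applied to the underlying $1$-category. Each nonempty morphism object is therefore equivalent to $\Omega\widehat G$, which is again grouplike. By induction all cells are invertible, and $\widehat G$ is a space. By construction $C\to\widehat G$ is the universal map to a grouplike $\bE_\infty$-space. Finally $G=\sk_nG$, so the localized square is a pullback by Remark~\ref{complete}.
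\end{proof}

\begin{theorem}\label{emb}
Let $C=\sk_nC\in\CMon(\Seg)$ be diffuse, $F$ a face and $\beta:\partial\bD^n\to F$. Then $C(\beta)_F\to|F|(\beta)$ is an embedding.
\end{theorem}

\begin{proof}
We may assume $C=F$. By Proposition~\ref{gp} and Notation~\ref{LM}, the target is a filtered colimit of the spaces $\colim_jC(\beta+j\partial h)$ for $n$-cells $h$. By Proposition~\ref{cancel}, the source embeds into each $C(\beta+j\partial h)$. Embeddings are closed under filtered colimits.
\end{proof}

\subsection{The embedding theorem}

To pass to categorical spectra we compare faces of different skeleta. This step uses univalence.

\begin{lemma}\label{skel}
Let $C\in\CMon(\iCat)$ be diffuse, $E$ a face of $\sk_nC$, and $F$ the face of $C$ generated by $E$. Then $\sk_nF=E$ and $|E|\simeq|F|$. For every $h\in F$ there is $w\in E$ with $h+w\in E$.
\end{lemma}

\begin{proof}
It suffices to prove this with $\sk_{n+1}C$ in place of $C$, since we can then iterate and take the union. Let $E'$ be the set of $(n+1)$-cells that are summands of cells of $E$. It is closed under sums and summands, and under composites by Lemma~\ref{comp}. Sources and targets of its cells lie in $E$. In particular its $n$-cells are those of $E$.

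Let $h:a\to b$ and $e:a'\to b'$ be $(n+1)$-cells with $h+e\in E$. Then
\[h+e=(b+e)\circ_n(h+a')=(h+b')\circ_n(a+e)\]
is invertible. So $h+w$, with $w=a'+b'\in E$, has a left and a right inverse. By univalence it is an identity, and so lies in $E$. This proves the last claim for $E'$.

Next let $d\in E'$ be a composite of $h$ and $e$ along a $k$-cell $y$. To see that $h,e\in E'$, it suffices by Lemma~\ref{comp} to show $y\in E$. If $k<n$, then $s_nd\in E$ is a composite along $y$, so $y\in E$. Let $k=n$. After adding a cell of $E$ to $h$ and $e$, we may assume that $d$ is invertible. After composing with its inverse, we may assume $h\circ_ne=\id_x$ with $x\in E$. Lemma~\ref{comp} gives
\[(e\circ_nh)+x=h+e=x+y.\]
So $(e+x)\circ_n(h+x)$ is invertible, and hence so is $h+x:y+x\to x+x$. Thus $y+x=2x$ and $y\in E$.

It follows that $E'$ is the face generated by $E$. By univalence $E_n\to E'_{n+1}$ is an embedding. Applying $L_{E_n}$ shows that $E_n^\gp\to(E'_{n+1})^\gp$ is an embedding, and it is surjective by the second paragraph. So $E$ and $E'$ have the same pointwise group completion, and $|E|\simeq|E'|$ by Proposition~\ref{gp}.
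\end{proof}

\begin{theorem}\label{embsp}
Let $X$ be a diffuse categorical spectrum, $F$ the support of an $n$-cell, and $\beta$ an $n$-boundary in $F$.
\begin{enumerate}
\item The map $X(\beta)_F\to|F|(\beta)$ is an embedding.
\item For every $\gamma\in|F|(\beta)$ there is an $n$-cell $v$ of $F$ such that $\gamma+v$ comes from $F(\beta+\partial v)$.
\item For every $n$-boundary $b$ in $|F|$ there is an $n$-cell $v$ of $F$ such that $b+\partial v$ comes from an $n$-boundary in $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $F=\supp c$, and for large $m$ let $E^m$ be the support of $c$ in $X^m$. The $E^m$ form a prespectrum. Its spectrification has the terms $\bigcup_j\Omega^jE^{m+j}$, so it equals $F$. Hence $|F|\simeq\colim_m\Sigma^{-m}|E^m|$. By Lemma~\ref{skel}, $\sk_{n+m}E^m$ is the support of $c$ in $\sk_{n+m}X^m$, and its classifying spectrum is $|E^m|$.

Any two cells in $X(\beta)_F$ have support $E^m$ in $X^m$ for all large $m$. By Theorem~\ref{emb}, the space of paths between them is the same in $X(\beta)$ as in $|E^m|(\beta)$. Passing to the colimit gives (1).

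The data in (2) and (3) come from $\sk_{n+m}E^m$ and its classifying spectrum for some $m$. On components, $L_M$ is the ordinary localization at $\pi_0M$. So (2) follows from the pullback square of Proposition~\ref{gp}. Statement (3) follows from the description of its left column and Remark~\ref{complete}.
\end{proof}

\section{The classification theorem}

We now reconstruct a $p$-perfect categorical spectrum from its rationalization and the classifying spectra of its faces. We then deduce the detection theorems.

\subsection{Rationalization}

Let $\bF[1/p]$ and $\bF_\bQ$ be the free $p$-perfect and the free rational $\bE_\infty$-space on a point. For an object $X$ of a presentable preadditive category put
\[\Tel X=\colim(X\xrightarrow{2}X\xrightarrow{3}X\xrightarrow{4}\cdots).\]

\begin{proposition}\label{serre}\emph{}
\begin{enumerate}
\item The functors $X[1/p]=\bF[1/p]\otimes X$ and $X_\bQ=\bF_\bQ\otimes X$ are the reflections onto $p$-perfect and rational categorical spectra. Proposition~\ref{ker}(4) applies to both.
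\item We have $\bF_\bQ\simeq\bQ_+$, and $\mD_{\bQ_+}\to\CatSp$ is an equivalence onto the rational categorical spectra.
\item If $X$ is diffuse, then $X_\bQ\simeq\Tel X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Let $Q=\bF[1/p]$; the rational case is the same. The object $Q\otimes X$ is $p$-perfect. If $Y$ is $p$-perfect then so is $\Map(X,Y)$, whence $\Map(Q\otimes X,Y)\simeq\Map(X,Y)$. The universal property gives $\pi_0Q=\bN[1/p]$. Adjoining a new zero to $Q$ gives a $p$-perfect $\bE_\infty$-space $Q\amalg*$. So the projection $Q\amalg*\to Q$ has an additive section. The section sends the zero component of $Q$ to the new point, so this component is contractible.

(2): By Serre's finiteness theorem $(\bF_\bQ)^\gp\simeq\bQ$. Inverting any nonzero element of $\pi_0\bF_\bQ=\bQ_+$ inverts all of them. So the nonzero components are contractible by Lemma~\ref{monoid}(2). Thus $\bF_\bQ\simeq\bQ_+$. By (1) this is an idempotent algebra, and its modules are the local objects \cite[\S4.8.2]{HA}.

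(3): Let $M$ be a diffuse $\bE_\infty$-space. By Lemma~\ref{monoid}(2), the groups $\pi_i(M,qx)$ for $q\geq1$ are all identified with $\pi_i(M[-x],0)$, and multiplication by an integer on $M$ induces multiplication by that integer on this group. Hence every prime acts bijectively on the components and homotopy groups of $\Tel M$. Applying this to spaces of cells shows that $\Tel X$ is rational. Clearly $\Map(\Tel X,Y)\simeq\Map(X,Y)$ for rational $Y$.
\end{proof}

\begin{remark}\label{ratface}
By Proposition~\ref{ker}(4), $F\mapsto F_\bQ$ identifies $\Face(X)$ with $\Face(X_\bQ)$, compatibly with supports, and $|F_\bQ|\simeq|F|\otimes\bQ$. If $X$ is diffuse, every $n$-cell of $F_\bQ$ has a positive multiple that comes from an $n$-cell of $F$. So the identification commutes with $F\mapsto F_{\leq n}$. Note that $F_{\leq n}$ is the directed union of the supports of the $n$-cells of $F$.
\end{remark}

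\subsection{Forms of rational categorical spectra}

\begin{definition}
A \emph{$\bZ[1/p]$-form} of a rational categorical spectrum $Y$ is a functor $E:\Face(Y)\to\Sp[1/p]$ with a natural transformation $E(F)\to|F|$ such that
\begin{enumerate}
\item[(a)] $E(F)\otimes\bQ\to|F|$ is an equivalence for all $F$;
\item[(b)] $E$ sends directed unions to colimits;
\item[(c)] the cofiber of $E(F_{\leq n})\to E(F)$ is $(n+1)$-connective for all $F$ and $n$.
\end{enumerate}
A morphism $(Y,E)\to(Y',E')$ is a map $g:Y\to Y'$ together with a natural transformation $E(g^{-1}F')\to E'(F')$ over $|g^{-1}F'|\to|F'|$, for $F'\in\Face(Y')$.

Formally, let $\mathrm{Diag}\to\mathrm{Poset}^\op$ be the cocartesian fibration classified by $L\mapsto\Fun(L,\Sp)$. Then $Y\mapsto(\Face(Y),|-|)$ is a functor to $\mathrm{Diag}$. The category $\Form_p$ is the full subcategory, spanned by the forms, of its pullback along the rationalization functor of $\mathrm{Diag}$.
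\end{definition}

\begin{lemma}\label{isform}
If $X$ is $p$-perfect, then $\Phi(X)=(X_\bQ,\ F_\bQ\mapsto|F|)$ is a form.
\end{lemma}

\begin{proof}
Only (c) needs an argument. The face $F_{\leq n}$ is the spectrification of the faces of $X^m$ generated by $\sk_{n+m}F^m$. By Lemma~\ref{skel}, the map $|F_{\leq n}|\to|F|$ is thus the colimit of the maps $\Sigma^{-m}|\sk_{n+m}F^m|\to\Sigma^{-m}|F^m|$. So it suffices to see that the cofiber of $|\sk_kC|\to|C|$ is $(k+1)$-connective for every $C\in\CMon(\Seg)$. This cofiber preserves colimits in $C$. On the generator $\bF[\bD^j]$ it is zero for $j\leq k$, and a sphere of dimension $k+1$ for $j>k$.
\end{proof}

\begin{theorem}\label{class}
The functor $\Phi$ is an equivalence from $p$-perfect categorical spectra to $\Form_p$.
\end{theorem}

\begin{proof}
\emph{Step 1: a right adjoint.} Let $(Y,E)$ be a form. To a map $g:W\to Y$ in $\CatSp$ assign the space of lifts
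\[
\begin{tikzcd}
&E(F)\ar{d}\\
{|g^{-1}F|}\ar{r}\ar[dashed]{ur}&{|F|}
\end{tikzcd}
\]
in $\Fun(\Face(Y),\Sp)$. By Proposition~\ref{ker}, this presheaf on $\CatSp_{/Y}$ sends colimits to limits. So it is represented by a map $\rho:\Psi(Y,E)\to Y$ with a universal lift $\varepsilon_F:|\rho^{-1}F|\to E(F)$.

Precomposition with $p:W\to W$ is an equivalence on $\Map(W,Y)$. It does not change the faces $g^{-1}F$, and it is an equivalence on spaces of lifts because $p$ is invertible on $E(F)$ and $|F|$. Hence $\Psi(Y,E)$ is $p$-perfect, and $\Psi$ is right adjoint to $\Phi$.

\emph{Step 2: the cells of $X=\Psi(Y,E)$.} Let $\beta$ be an $n$-boundary in $X$, and let $\bar c\in Y(\rho\beta)$ have support $F$. Put
\[W_0=\Sigma^{-m}\Sigma^\infty_+\partial\bD^{n+m},\qquad W_1=\Sigma^{-m}\Sigma^\infty_+\bD^{n+m},\]
viewed over $Y$ by means of $\bar c$. By Proposition~\ref{ker}, the preimages of a face $F'$ in $W_0$ and $W_1$ agree if $F\not\subset F'$. They are all of $W_0$ and $W_1$ if $F\subset F'$. So the diagram of spectra for $W_1$ is obtained from that for $W_0$ by cobase change along the left Kan extension of $|W_0|\to|W_1|$ from $\{F\}$. Therefore:
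\begin{equation}\label{cells}
\text{the fibers of } X(\beta)\to Y(\rho\beta)\text{ and of } E(F)(\varepsilon_F\beta)\to|F|(\rho\beta)\text{ over $\bar c$ agree.}
\end{equation}
The comparison is induced by $\varepsilon_F$, so it is compatible with addition.

\emph{Step 3: the unit.} Let $X$ be $p$-perfect. By \eqref{cells} and induction on the dimension of cells in each term, it suffices to show that the squares
\[
\begin{tikzcd}
X(\beta)_F\ar{r}\ar{d}&{|F|(\beta)}\ar{d}\\
X_\bQ(\beta)_{F_\bQ}\ar{r}&{|F_\bQ|(\beta)}
\end{tikzcd}
\]
are pullbacks, for $\beta$ an $n$-boundary in a face $F$. The horizontal maps are embeddings by Theorem~\ref{embsp}. So let $\gamma\in|F|(\beta)$ be a point whose rationalization comes from a cell $\bar c$ with support $F_\bQ$. We must show that $\gamma$ comes from a cell with support $F$.

For large $m$ put $k=n+m$ and $Z=\Omega^{\infty-m}|F|$, and define
\[P(\theta)=\Map(\sk_{k-1}\theta,F^m)\times_{\Map(\sk_{k-1}\theta,Z)}\Map(\theta,Z).\]
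By Proposition~\ref{ker}(3), $P$ is a $p$-perfect object of $\CMon(\Seg)$. The map $F^m\to P$ is an equivalence on cells of dimension less than $k$, and $x=(\beta,\gamma)$ is a $k$-cell of $P$. Call a $k$-cell of $P$ \emph{realized} if its component comes from a $k$-cell of $F^m$. Realized cells are closed under sums and composites.

By Proposition~\ref{serre}(3), the analogue of $P$ for $F_\bQ$ is $\Tel P$. So for some $N\geq1$ the cell $Nx$ is realized by a lift $d$ of $N\bar c$. In particular $\supp d=F$. By Theorem~\ref{embsp}(2), after increasing $m$, the cell $x+v$ is realized for some $k$-cell $v$ of $F^m$. By \eqref{inter}, the set of such $v$ is upward closed for the relation $\sqsubseteq$ of $\sk_kF^m$. By Lemma~\ref{skel} and Corollary~\ref{support}, we have $v\sqsubseteq jd$ for some $j$, again after increasing $m$. Hence $x+jd=(jN+1)x$ is realized.

The numbers $N$ and $jN+1$ are coprime. So every sufficiently large multiple of $x$ is realized by a cell that has $d$ as a summand, and hence has support $F$. This applies to some $p^ix$. Dividing by $p^i$ realizes $x$ by a cell with support $F$.

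\emph{Step 4: the counit, rationally.} Let $X=\Psi(Y,E)$. Consider the map
\[X^m_k\to\Map(\partial\bD^k,X^m)\times_{\Map(\partial\bD^k,Y^m)}Y^m_k.\]
The functor $\Tel$ commutes with finite limits. So a fiber of the telescope of this map is the colimit of its fibers over multiples of a point $(\beta,\bar c)$. All these multiples of $\bar c$ have the same support $F$, and $\Tel E(F)\to\Tel|F|$ is an equivalence by (a). By \eqref{cells} the colimit is contractible. Induction on $k$ gives $X_\bQ\simeq Y$.

\emph{Step 5: the counit on faces.} It remains to show that the cofiber $K(F)$ of $\varepsilon_F$ vanishes. Both $F\mapsto|\rho^{-1}F|$ and $E$ satisfy (b) and (c), by Step 4 and Lemma~\ref{isform}. By (c), the map $\pi_nK(F_{\leq n})\to\pi_nK(F)$ is surjective. By (b), it then suffices to show $\pi_nK(F)=0$ when $F$ is the support of an $n$-cell $\bar c$. In that case $\rho^{-1}F$ is also the support of an $n$-cell.

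An element of $\pi_nK(F)$ is represented by an $n$-boundary $b$ in $|\rho^{-1}F|$ and a point $\gamma\in E(F)(\varepsilon_Fb)$. Adding an $n$-cell of $\rho^{-1}F$ to the pair $(b,\gamma)$ does not change its class. By Theorem~\ref{embsp}(3) for $X$, we may therefore assume that $b$ comes from a boundary $\beta$ in $\rho^{-1}F$.

By Theorem~\ref{embsp}(2) for $Y$, there is an $n$-cell $\bar v$ of $F$ such that the sum of $\bar v$ and the image of $\gamma$ in $|F|(\rho\beta)$ comes from a cell of $F$. This remains true if we replace $\bar v$ by a positive multiple of $\bar v+\bar c$. So we may assume that this cell has support $F$, and that $\bar v=\rho(v)$. By \eqref{cells}, the pair $(\beta,\gamma)+v$ comes from a cell of $\rho^{-1}F$. Hence its class vanishes.
\end{proof}

\begin{example}
The categorical spectrum $H(\bQ_+)$ has two faces, and the form $0\to\mathbb S[1/p]$ corresponds to $B^\infty\bF[1/p]$. The categorical spectrum $B^\infty(\bQ_+,\leq)$ has three faces, with classifying spectra $0\to H\bQ\to0$. Its form $0\to\mathbb S[1/p]\to0$ corresponds to $\Sigma^\infty\bD^1[1/p]$, where $\bD^1$ is based at its source (Corollary~\ref{stablehtpy}).
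\end{example}

\subsection{Whitehead and nilpotence theorems}

A categorical spectrum is \emph{bounded below} if some shift of it is connective.

\begin{corollary}\label{white}
Let $f:X\to X'$ be a map of bounded below $p$-perfect categorical spectra. If $H(\bN)\wedge f$ is an equivalence, then so is $f$.
\end{corollary}

\begin{proof}
Base change along $\bN\to\bQ_+$ shows that $f_\bQ$ is an equivalence. Let $F$ be a face of $X'$. By Proposition~\ref{ker}(4), $\bN\otimes f$ restricts to an equivalence $\bN\otimes f^{-1}F\to\bN\otimes F$. So $|f^{-1}F|\to|F|$ is an isomorphism on integral homology. Both spectra are bounded below, by Proposition~\ref{ker}(2). Hence this map is an equivalence, and so is $\Phi(f)$.
\end{proof}

\begin{corollary}\label{bool}
A diffuse categorical spectrum $X$ is an ordinary spectrum if and only if $H(\bB)\wedge X=0$.
\end{corollary}

\begin{proof}
If $X$ is a spectrum, then $\bB\otimes X\simeq\bB^\gp\otimes X=0$. Conversely, if $\bB\otimes X=0$, then $X$ has only one face by Proposition~\ref{ker}(4). So $X=\supp0$. The support of $0$ in $\sk_0X^m$ consists of the additively invertible objects. By the last claim of Lemma~\ref{skel}, this space is also the support of $0$ in $X^m$. Hence all terms of $\supp0$ are spaces.
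\end{proof}

The functor $|-|$ is monoidal, by the universal property of the smash product \cite[\S5.3]{Heine}. So it sends categorical rig spectra to ring spectra. For $n\in\bZ$ let $S^n\in\CatSp$ be the $n$-fold shift of the unit.

\begin{corollary}\label{nil}
Let $A$ be a $p$-perfect categorical rig spectrum and $\alpha:S^n\to A$ a map. Then $\alpha$ is nilpotent if and only if some power of $\alpha$ vanishes in both $H(\bB)\wedge A$ and $MU_*|A|$.
\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency, let $T$ be the colimit of $A\to\Sigma^{-n}A\to\cdots$ along right multiplication by $\alpha$. It is $p$-perfect. The first hypothesis gives $\bB\otimes T=0$, so $T\simeq|T|$ by Corollary~\ref{bool}. The second hypothesis and the nilpotence theorem \cite{DHS} show that $\alpha$ is nilpotent in $\pi_*|A|$. So $T=0$. Since $S^0$ is compact, the unit vanishes at a finite stage of the colimit. This says that a power of $\alpha$ is zero.
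\end{proof}

\begin{example}\label{invisible}
Let $C$ be the category of nonempty finite sets under the cartesian product, and let $X=B^\infty C\neq0$. We claim that $H(\bN)\wedge X=0$ and that $X[1/p]=0$ for all $p$.

Let $D\in\CMon(\iCat)$ be an $\bN$-module or $p$-perfect. In both cases cyclic permutations of three equal summands are trivial in $D$. So a symmetric monoidal functor $C\to D$ identifies the three projections $S\times S\times S\to S$, and hence any two parallel maps. It therefore inverts all maps and factors through $\tau_0C\simeq*$. Thus $\Map(C,D)$ is contractible, which proves the claim. In particular Corollary~\ref{white} fails integrally.
\end{example}

\section{A strict Dold--Kan theorem}

In this section we determine when the derived category of a rig has a strict model.

\subsection{Strictification over diffuse rigs}

Let $R$ be a diffuse rig.

\begin{proposition}\label{strict}
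Let $K$ be $\bD^k$ or $\bJ^k$, and let $C=C'\amalg_{R[\partial\bD^k]}R[K]$ be a pushout in $\Mod_R(\Seg)$. If $C'$ is strict, then so is $C$.
\end{proposition}

\begin{proof}
We show that $C(\beta)$ is discrete for every $\beta:\partial\bD^n\to C$. If $n<k$, then $\sk_nC\simeq\sk_nC'$ by Proposition~\ref{ker}(3). Otherwise we apply $\sk_n$ to the pushout, and so assume $C=\sk_nC$ and $C'=\sk_nC'$. By Theorem~\ref{emb} it suffices to show that $|F|$ is $n$-truncated for every face $F$ of $C$.

Lemma~\ref{attach} gives a cofiber sequence
\[|F'|\to|F|\to\Sigma^k(M')^\gp,\]
where $F'$ is a face of $C'$ and $M'$ is a submonoid of $R$. The group completion of a discrete commutative monoid is discrete, by Notation~\ref{LM}. So the third term is $n$-truncated. For the same reason the pointwise group completion $G$ of $F'$ is strict. By Proposition~\ref{gp}, $\Omega^{\infty+n}|F'|$ is a fiber of $G_n\to\Map(\partial\bD^n,G)$, so it is discrete. Thus the first term is $n$-truncated too.
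\end{proof}

\begin{theorem}\label{DK}
The category $\Str_R$ has a left proper combinatorial model structure whose weak equivalences are the maps inverted by completion. Completion exhibits $\mD_R$ as the localization of $\Str_R$ at these maps. The same holds for strict $\infty$-categories in $R$-modules and $\Mod_R(\iCat)$.
\end{theorem}

\begin{proof}
We treat spectra. For the second claim, use only the zeroth term in what follows.

Let $\mC$ be the limit of the tower of copies of $\Mod_R(\Seg)$ along $\Omega$. It contains $\Str_R$ and $\mD_R$ as accessible reflective subcategories that are closed under filtered colimits. By Theorem~\ref{recall}, the reflection onto $\mD_R$ is termwise completion. Let $I$ be the set of images of the maps $R[\partial\bD^k]\to R[\bD^k]$ and $R[\partial\bD^k]\to R[\bJ^k]$ under the left adjoints of the evaluation functors of $\mC$.

The left adjoint of $\Omega$ on $\Mod_R(\Seg)$ sends each of these two maps to a cobase change of the corresponding map for $k+1$. So a pushout of a strict spectrum along a map in $I$ is the spectrification of a prespectrum whose terms are strict, by Proposition~\ref{strict}. It is therefore strict. The sources and targets of the maps in $I$ are built from $0$ by such pushouts, so $I\subset\Str_R$. It follows that $\Str_R\to\mD_R$ preserves filtered colimits and pushouts along retracts of relative $I$-cell complexes.

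Let $W$ be the class of maps inverted by this functor. It is accessible, closed under filtered colimits and two-out-of-three, and stable under cobase change along relative $I$-cell complexes. By Lemma~\ref{lift} it contains the maps with the right lifting property against $I$. By Smith's theorem, in the form given in \cite[\S A.2.6]{HTT}, there is a left proper combinatorial model structure with weak equivalences $W$ and generating cofibrations $I$.

We now apply the approximation theorem, the dual of \cite[Proposition 7.6.15]{Cisinski}, to the cofibrant objects. It concerns a functor $f$ from a category of cofibrant objects to a finitely cocomplete category that preserves the initial object and pushouts along cofibrations, and inverts exactly the weak equivalences. It states that $f$ is a localization if every map $f(A)\to Y$ factors as the image of a map $A\to B$ followed by an equivalence.

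Only the last condition remains. Given $\widehat A\to Y$ in $\mD_R$, the small object argument in $\mC$ factors $A\to Y$ as a relative $I$-cell complex $A\to B$, followed by a map with the right lifting property against $I$. Then $B$ is strict and cofibrant, and $\widehat B\simeq Y$ by Lemma~\ref{lift}.
\end{proof}

Proposition~\ref{serre} and Theorem~\ref{DK} give the following:

\begin{corollary}\label{ratstr}
The category of rational categorical spectra is the localization of $\Str_{\bQ_+}$ at the weak equivalences.
\end{corollary}

\subsection{The converse}

For a topological space $Z$ let $M_Z=\{0\}\amalg Z\amalg\{\infty\}$ be the topological commutative monoid in which every sum of two nonzero elements is $\infty$. For a point we write $M_*=\{0,1,\infty\}$.

\begin{lemma}\label{atom}
Let $R$ be a commutative rig that is not diffuse. There is an additive map $\phi:R\to M_*$ with $\phi(1)=1$.
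\end{lemma}

\begin{proof}
Call $\nu\in R$ \emph{small} if $2\nu\leq1$. We first show that $1$ is not a sum of small elements $\nu_j$. Otherwise write $1=\nu_j+\nu_j'$ with $\nu_j\leq\nu_j'$, and expand $\prod_j(\nu_j+\nu_j')$. Let $r$ and $s$ be the sums of the words with an even and an odd number of unprimed letters. A word with an unprimed letter is a summand of a word of the other parity. The remaining word is
\[\prod_l\nu_l'=\sum_j\nu_j\prod_l\nu_l'\leq\sum_j\nu_j\prod_{l\neq j}\nu_l'\leq s.\]
So $r$ and $s$ would exhibit $R$ as diffuse.

Next we choose one term from every decomposition $1=r+s$, in such a way that no finite product of chosen terms is small, repetitions being allowed. By compactness it suffices to do this for finitely many decompositions. If that were impossible, multiplying them would write $1$ as a sum of elements each of which has a small power. A high power of this sum would write $1$ as a sum of small elements.

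Let $S$ be the multiplicative monoid generated by the chosen terms, and put
\[A=\{a\in R\mid\sigma(1+a)\leq1\text{ for some }\sigma\in S\}.\]
This is a submonoid, since $1+a+a'\leq(1+a)(1+a')$. It is closed under summands and does not contain $1$.

Suppose $u+v\leq1+a$ with $a\in A$, and write $1=\sigma u+\sigma v+t$ with $\sigma\in S$. The product of $\sigma u$ and $\sigma v$ is small, so they do not both lie in $S$. Say $\sigma v\notin S$. Then $r=\sigma u+t\in S$ and $\sigma r(1+v)\leq r+\sigma v=1$. So $v\in A$.

Define $\phi$ to be $0$ on $A$, to be $1$ on the other summands of elements of $1+A$, and to be $\infty$ elsewhere. The preceding two paragraphs show that $\phi$ is additive.
\end{proof}

\begin{theorem}\label{converse}
Let $R$ be a commutative rig that is not diffuse, and let $Z$ be the topological $4$-sphere. Then $H(Z_+;R)$ is not the completion of a strict $\infty$-category. In particular, $\Str_R\to\mD_R$ is not essentially surjective.
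\end{theorem}

\begin{proof}
The $\infty$-category $H(Z_+;R)$ is the space $R[Z]$. The points of $Z$ give a continuous family of homomorphisms $M_*\to M_Z$. Composing with the map of Lemma~\ref{atom} gives a map $R[Z]\to M_Z$ that extends the inclusion of $Z$. So $Z$ is a retract of a component of $R[Z]$.

Suppose $R[Z]\simeq\widehat A$ with $A$ strict, and let $x$ be an object of $A$ in that component. Then $\Omega^2(R[Z],x)$ is the completion of $\Mor(\id_x,\id_x)$, which is a strictly commutative monoid by the Eckmann--Hilton argument. So its identity component is a connected $\bN$-module in spaces, and hence a product of Eilenberg--MacLane spaces. Its retract $\Omega^2Z$ would then have injective Hurewicz maps. But $\pi_3(\Omega^2Z)=\bZ/2$, while $H_3(\Omega^2Z)=0$ by the Freudenthal theorem.
\end{proof}

\section{Computation of categorical homology}

In this section $\Lambda\neq\bZ$ is a subring of $\bR$ and $R=\Lambda\cap\bR_{\geq0}$. Then $\Lambda$ is dense in $\bR$, so $R$ is diffuse. The only faces of the monoid $R$ are $0$ and $R$.

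\subsection{Cellular chains}

\begin{definition}
A \emph{cell complex} is a flagged $\infty$-category built from $\emptyset$ by attaching cells in order of dimension. These cells are its \emph{generators}. A generator is either \emph{directed}, attached along $\partial\bD^n\to\bD^n$, or \emph{invertible}, attached along $\partial\bD^n\to\bJ^n$.
\end{definition}

Every $\infty$-category $X$ is the completion of a cell complex $K$. Indeed, at stage $n$ attach solutions to all lifting problems of dimension $n$ against $X$, and apply Lemma~\ref{lift}. We assume that $X$ is based at a generator.

\begin{notation}
Let $S$ be the set of generators other than the base point, and let $A=R[K]/R[*]$. Then $\widehat A\simeq H(X;R)$. The object $A$ is built from $0$ by attaching one $R$-linear cell for each element of $S$. By Proposition~\ref{strict} it is strict. So it is the strict $R$-linear $\infty$-category freely generated by these cells.

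Let $C_*$ be the reduced cellular chain complex of $\tau_0X$ with coefficients in $\Lambda$. It has basis $S$, and $|\sk_nA|/|\sk_{n-1}A|\simeq\Sigma^nHC_n$. So an $n$-cell $c:a\to b$ of $A$ has a \emph{chain} $[c]_n\in C_n$, with $\partial[c]_n=[b]_{n-1}-[a]_{n-1}$. The map $[-]_n$ is $R$-linear, vanishes on $(n-1)$-cells and sends generators to basis elements. By Lemma~\ref{comp} it sends composites to sums.

Let $\gen(c)\subset S$ be the set of generators with nonzero coefficient in $[s_kc]_k$ or $[t_kc]_k$ for some $k\leq n$. For an $n$-cell we abbreviate $s_{n-1},t_{n-1}$ to $s,t$. We write $S_{\leq n}$ for the generators of dimension at most $n$.
\end{notation}

\begin{definition}\label{admdef}
Let $0\leq n\leq\infty$. A subset $T\subset S_{\leq n}$ is \emph{closed} if
\begin{enumerate}
\item $e\in T$ implies $\gen(e)\subset T$;
\item $T$ contains every invertible $e\in S_{\leq n}$ with $\gen(se)\subset T$ or $\gen(te)\subset T$.
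\end{enumerate}
Let $a,b$ be parallel $(n-1)$-cells and $v\in C_n$. Let $V$ be the set of generators with nonzero coefficient in $v$. We call $v$ \emph{admissible from $a$ to $b$} if $V$ has enumerations $(e_i)$ and $(e_i')$ such that, for all $i$,
\[\gen(se_i)\subset\overline{\gen(a)\cup\{e_1,\dots,e_{i-1}\}},\qquad
\gen(te_i')\subset\overline{\gen(b)\cup\{e_1',\dots,e_{i-1}'\}}.\]
The bar denotes closure in $S_{\leq n}$.
\end{definition}

\begin{remark}\label{steps}
Call an $n$-dimensional generator, or the inverse of an invertible one, a \emph{step}. Every $n$-cell $c:a\to b$ of $A$ is a composite
\[a=a_0\xrightarrow{c_1}a_1\to\dots\xrightarrow{c_q}a_q=b,\]
where $c_i$ arises from a positive multiple of a step $d_i$ by adding and composing with $(n-1)$-cells. Indeed, such composites contain the generators and are closed under all operations, by the interchange laws. Each directed $d_i$ has positive coefficient in $[c]_n$.

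Let $F$ be a face of $\sk_nA$ that contains $a_{i-1}$. Then $F$ contains $sd_i$ and the $(n-1)$-cells used to form $c_i$. If $d_i$ is invertible, it is a factor of $sd_i$ and so lies in $F$. Whenever $d_i\in F$, also $c_i$ and $a_i$ lie in $F$.
\end{remark}

\begin{lemma}\label{faces}
The assignment $F\mapsto F\cap S$ is a bijection from the faces of $\sk_nA$ to the closed subsets of $S_{\leq n}$. A face $F$ is built from the $R$-linear cells in $F\cap S$. It contains a cell $c$ of $\sk_nA$ if and only if $\gen(c)\subset F$. The same holds for $A$ and $S$.
\end{lemma}

\begin{proof}
The second claim follows from Lemma~\ref{attach} and Proposition~\ref{ker} by transfinite induction. It shows that $c\in F$ implies $\gen(c)\subset F$. Conversely, let $\gen(c)\subset F$. By induction on the dimension, $sc\in F$. Then $c\in F$ by Remark~\ref{steps}. It follows that $F\cap S$ is closed and determines $F$.

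Let $T$ be closed. By induction, $T\cap S_{\leq n-1}$ comes from a map $\sk_{n-1}A\to\mT$. We extend it over each generator $e$ of dimension $n$. If $e\in T$, its boundary maps to zero, and we send $e$ to zero. If $e\notin T$ is directed, we give it the top entry $1$. If $e\notin T$ is invertible, then $se$ and $te$ both have top entry $1$. So they have the same image, and we send $e$ to its identity. The kernel of the extension meets $S$ in $T$.

Finally, a face of $A$ is a compatible sequence of faces of its skeleta.
\end{proof}

\subsection{The formula}

\begin{theorem}\label{formula}
The objects of $A$ are the nonnegative chains in $C_0$. For $n\geq1$ and parallel $(n-1)$-cells $a,b$, the map $c\mapsto[c]_n$ is a bijection from the $n$-cells $a\to b$ to the chains $v\in C_n$ such that
\begin{enumerate}
\item $\partial v=[b]_{n-1}-[a]_{n-1}$;
\item every directed generator has nonnegative coefficient in $v$;
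\item $v$ is admissible from $a$ to $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
The claim about objects follows from Proposition~\ref{ker}(3). The chain of a cell satisfies (1) and (2). It satisfies (3) by Remark~\ref{steps}, its dual and Lemma~\ref{faces}: enumerate $V$ in order of first appearance, starting from either end.

\emph{Injectivity.} Parallel cells $c,c'$ with the same chain have the same support $F$ in $\sk_nA$, by Lemma~\ref{faces}. Their images in $|F|(\partial c)$ differ by an element of $\pi_n|F|$. The spectrum $|\sk_{n-1}F|$ is $(n-1)$-truncated, so $\pi_n|F|$ injects into $C_n$. The difference maps to $[c]_n-[c']_n=0$. Theorem~\ref{emb} gives $c=c'$.

\emph{Surjectivity.} Let $v$ satisfy (1)--(3). We first move $a$ and $b$ slightly to enlarge their supports, and then join the resulting cells by a straight line. Supports and the relation $\sqsubseteq$ now refer to $\sk_{n-1}A$. We use two facts.
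\begin{enumerate}
\item[(i)] If $x\in\supp y$, then $\epsilon x\sqsubseteq y$ for all small $\epsilon\in R$. This follows from Corollary~\ref{support}.
\item[(ii)] If $d$ is an $n$-cell with $sd\sqsubseteq y$, there is an $n$-cell $y\to y'$ with chain $[d]_n$ and $td\sqsubseteq y'$. To obtain it, apply to $d$ the additions and compositions that lead from $sd$ to $y$.
\end{enumerate}

Call a step \emph{allowed} if it is invertible or lies in $V$. A \emph{forward sequence} is a finite sequence of allowed steps with $sd_i\in\supp{a+td_1+\dots+td_{i-1}}$ for all $i$. It \emph{reaches} the face $\supp{a+\sum_itd_i}$. Backward sequences are defined dually, starting from $b$.

Given a forward sequence, there is a cell $a\to a'$ with chain $\sum_i\epsilon_i[d_i]_n$ such that $\supp{a'}$ contains the face reached. Here the $\epsilon_i>0$ may be taken arbitrarily small. To see this, fix $\mu\in\Lambda$ with $0<\mu<1/2$. At each stage write the current cell as $\mu y+(1-\mu)y$, and apply (i) and (ii) to $\epsilon_id_i$ and $\mu y$.

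Forward sequences can be concatenated. So the union $U$ of the faces that they reach is a face. Consider the set $U\cap S$ together with the $n$-dimensional generators that occur, possibly inverted, in a forward sequence. By Lemma~\ref{faces}, this set is closed in $S_{\leq n}$ and contains $\gen(a)$. By admissibility and induction on $i$, it contains every $e_i$. Hence some forward sequence contains all of $V$. Dually, so does some backward sequence.

Let $D$ be the finite set consisting of the steps in these two sequences and the inverses of the invertible ones. Let $G$ be the face generated by $a$, $b$ and the sources and targets of the members of $D$. The face reached by our forward sequence contains the sources and targets of all members of $V$. So it contains $b$, by (1) and Lemma~\ref{faces}. Now run through the backward sequence, and append the inverse of each invertible member to the forward sequence. The result is a forward sequence in $D$ that reaches $G$. Dually, a backward sequence in $D$ reaches $G$.

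We obtain cells $c_1:a\to a'$ and $c_2:b'\to b$ with $G\subset\supp{a'}\cap\supp{b'}$, whose chains are arbitrarily small combinations of members of $D$. All directed members of $D$ have positive coefficient in $v$. So we can arrange that
\[v'=v-[c_1]_n-[c_2]_n\]
is the chain of an $R$-linear combination $d$ of members of $D$. Then $sd\in G$.

For $\lambda\in\Lambda\cap[0,1]$ put $a_\lambda=(1-\lambda)a'+\lambda b'$. These cells are parallel to each other, and each has $\mu a'$ or $\mu b'$ as a summand. By (i) there is $\epsilon>0$ such that $\delta\cdot sd\sqsubseteq a_\lambda$ for all $\lambda$ and all $\delta\in R$ below $\epsilon$. By (ii) there is a cell $a_\lambda\to y$ with chain $\delta v'$. Suppose that $\lambda+\delta$ is at most $1$. Then $y$ and $a_{\lambda+\delta}$ are parallel and have the same chain. So they are equal, by injectivity in dimension $n-1$. Composing finitely many such cells gives a cell $a'\to b'$ with chain $v'$. Its composite with $c_1$ and $c_2$ has chain $v$.
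\end{proof}

Every cell of $H(X;R)$ comes from $A$, by Remark~\ref{complete}. The next result describes the effect of completion. For closed $T\subset S$ let $C_*(T)\subset C_*$ be the subcomplex with basis $T$.

\begin{corollary}\label{groups}
Let $c,c'\in A(\beta)$ be $n$-cells, and let $T,T'$ be the closures of $\gen(c),\gen(c')$ in $S$.
\begin{enumerate}
\item The cells $c,c'$ lie in the same component of $H(X;R)(\beta)$ if and only if $T=T'$ and $[c]_n-[c']_n$ is a boundary in $C_*(T)$.
\item For $i\geq1$ we have $\pi_i(H(X;R)(\beta),c)\cong H_{n+i}(C_*(T))$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{ker} and Lemma~\ref{faces}, the support of $c$ in $B^\infty\widehat A$ is built from the cells in $T$. The skeletal filtration shows that its classifying spectrum has the homotopy groups $H_*(C_*(T))$. Apply Theorem~\ref{embsp}(1).
\end{proof}

For closed $T\subset S$ let $K_T\subset K$ consist of the cells whose image $c\in A$ satisfies $\gen(c)\subset T$.

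\begin{corollary}\label{stablehtpy}
Under Theorem~\ref{class}, $\Sigma^\infty X[1/p]$ corresponds to $B^\infty H(X;\bQ_+)$ with the form that sends $T$ to the ordinary suspension spectrum of $\tau_0\widehat{K_T}$, with $p$ inverted.
\end{corollary}

\begin{proof}
By Propositions~\ref{serre}(1) and~\ref{ker}(4), the faces of $\Sigma^\infty X$, $\Sigma^\infty X[1/p]$ and $B^\infty H(X;\bQ_+)$ correspond by $F\mapsto F[1/p]\mapsto F_\bQ$. By Proposition~\ref{ker} and Lemma~\ref{faces}, the face of $\Sigma^\infty X$ that belongs to $T$ is $\Sigma^\infty\widehat{K_T}$.
\end{proof}

\begin{example}
For $\bD^1$, based at its source, the generators are $x$ and $f:0\to x$, and we find $H(\bD^1;R)\simeq(R,\leq)$. For $(B\bN)_+$ the generators are $x$ and $f:x\to x$. Every positive multiple of $x$ has endomorphism monoid $R$. The object $0$ has only its identity, because the cycle $f$ is not admissible there.
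\end{example}

\begin{example}
Let $X=Y_+$, where $Y$ is built from the atoms of a loop-free unital basis in the sense of Steiner \cite{Steiner}. Orientals and oriented cubes are of this form \cite{Campion}. Then admissibility follows from conditions (1) and (2) of Theorem~\ref{formula}.

Indeed, by loop-freeness we can enumerate $V$ so that $\partial^+e_i$ meets $\partial^-e_j$ only if $i<j$. Since $[b]_{n-1}$ is nonnegative, each generator in $\partial^-e_j$ occurs in $[a]_{n-1}$ or in such a chain $\partial^+e_i$. The lower chains of $se_j$ are iterated positive and negative boundaries of $\partial^-e_j$, so their generators lie in the required closure as well. The condition at $b$ is dual. Thus the cells of $A$ are Steiner's tables of nonnegative chains, with coefficients in $R$ and without the augmentation condition.
\end{example}

\begin{remark}\label{word}
Let $K$ be finite and $\Lambda=\bQ$, and suppose that the chains of all sources and targets of the generators are given. By Theorem~\ref{formula}, the existence of a cell $a\to b$ is decided by finitely many systems of linear inequalities. By Corollary~\ref{groups}, equivalence of cells is decided by linear algebra.

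For $\bN$ there is no such algorithm. Let $M$ be a finitely presented monoid with unsolvable word problem. Let $X$ have one object, directed $1$-cells for the generators, and invertible $2$-cells for the relations. Then $H(X_+;\bN)$ maps to the completion of the strictly commutative monoidal category $\{0\}\amalg BM\amalg\{\infty\}$. So two words give equivalent cells of $H(X_+;\bN)$ if and only if they are equal in $M$.
\end{remark}

\end{document}
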